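\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Mp}{M_{pl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pb}{\overline{\Psi}}

\begin{document}

\begin{center}
{\Large\bf Chiral Condensate, Null Energy of the Dirac Sea\\[4pt]
and the Depth of a Cosmological Bounce}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2in}

Tukhashvili and Steinhardt have proposed that a torsion-generated chiral
condensate turns slow contraction into expansion. Their evidence is a numerical
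solution that uses a gap equation truncated at second order in curvature and
stops at $H=0$. We formulate the mean-field model in real time and derive the
Einstein and gap equations from one action. Spinor modes up to a scale
comparable to the cut-off $\Lambda$ are treated to all orders in curvature and
in derivatives. We prove a pointwise inequality for the null energy of these
modes, valid for any time-dependent mass and any homogeneous, isotropic,
parity-invariant state. It gives the null Einstein equation a scalar-tensor
form, with a state-dependent Planck mass whose range is limited by the Pauli
principle. The condensate can violate the null energy condition and even change
the sign of $H$. In the absence of ghosts, however, the scale factor recovers by
at most a factor $1+\mathcal{O}(N\Lambda^2/\Mp^2)$ for $N$ flavors, whatever the
scalar potential. For the parameters of the proposal the recovery is below one
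part in $10^4$. The negative energy behind the numerical bounce comes from
counting the energy of the Dirac sea twice.

\newpage

\section{Introduction}

A period of slow contraction, driven by a scalar with a steep negative
potential, smooths and flattens the Universe \cite{Cook}. To be part of our
history it has to end in a bounce. In a spatially flat universe this requires a
violation of the null energy condition (NEC), and the violation must be large
enough for the expansion to last. Fermions are an appealing source, since they
generate four-Fermi interactions through torsion. Early spin-driven bounces
relied on a dense gas of particles \cite{Trautman,AB,MZK}.

\textit{Tukhashvili} and \textit{Steinhardt} \cite{TS} replaced the gas with a
vacuum condensate of the Nambu--Jona-Lasinio (NJL) type \cite{NJL}.
\textit{Tukhashvili} \cite{T} developed this proposal. Extending \cite{IMO}, he
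computed the NJL effective action to second order in curvature, combined its gap
equation with a Friedmann equation, and found numerical solutions that reach
$H=0$. The evolution beyond that moment was left open. More recently,
\textit{Alexander}, \textit{Bernardo} and \textit{Yan} \cite{ABY} computed the
local part of the stress tensor of such a condensate. They point to the
self-consistent real-time evolution as a further step.

In this paper we bound that evolution analytically, for all initial data and
without expanding the modes below the cut-off in the curvature. The outcome is
the opposite of what \cite{TS,T} anticipate. As long as the model is ghost-free
and within its range of validity, every solution obeys
\begin{equation}\label{headline}
\min\{a(t_1),a(t_3)\}\le Q\,a(t_2)\qquad\text{for all } t_1<t_2<t_3 .
\end{equation}
Here $Q$ is, up to a tiny correction, the ratio of the largest to the smallest
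value of an effective Planck mass. For the parameters of \cite{TS,T},
$Q<1+10^{-4}$. Bounces do exist, but they are shallow and cannot start an
expanding era. The scalar potential and the scalar-spinor mixing are arbitrary,
so both versions of the proposal are covered.

The classical analogue of our argument is known. A non-minimally coupled scalar
violates the NEC, but light rays still focus if areas are weighted with the
effective Planck mass \cite{FR,CEP,FFKP}. We borrow this idea. The difficulty is
that a Dirac sea out of equilibrium is not described by a local action for a
scalar. The known quantum energy inequalities for the Dirac field \cite{FV}
concern time averages of the energy density at constant mass. Semiclassical
singularity theorems assume the generalized second law \cite{Wall} or a smeared
null energy condition \cite{FKK}, or treat a free scalar \cite{FK}. Our new
ingredient is Lemma \ref{lem}, which assigns to each spinor mode a bounded
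contribution to the Planck mass and shows that the remaining null energy is
non-negative. No energy condition or entropy law is assumed.

Section \ref{model} defines the model and compares its Friedmann equation with
that of \cite{T}. Section \ref{null} states the inequality for the Dirac sea.
Section \ref{bounce} proves \eqref{headline}, applies it, and shows that it is
optimal. The two appendices contain the calculations behind section \ref{null}.

The metric is mostly plus, $\hbar=1$ and $\Mp^{-2}=8\pi G$. The space-time is
flat FRW, $ds^2=-dt^2+a^2d\mathbf{x}^2=a^2(-d\eta^2+d\mathbf{x}^2)$. Dots and
primes denote $d/dt$ and $d/d\eta$, with $H=\dot a/a$ and $\cH=a'/a$.

\section{Overview of the Model}\label{model}

With torsion integrated out, the action of \cite{T} is
\begin{equation}\label{S0}
\int d^4x\sqrt{-g}\Big[\frac{\Mp^2}{2}R-\frac12(\partial\phi)^2-V(\phi)
+\Pb\big(i\gamma^\mu\nabla_\mu-F(\phi)\big)\Psi
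+\frac{\xi}{\Mp^2}\Big((\Pb\Psi)^2+(i\Pb\gamma_5\Psi)^2\Big)\Big].
\end{equation}
We allow $N$ flavors; \cite{TS,T} take $N=1$. As in those papers, we use the
mean-field approximation in the scalar channel and set the pseudo-scalar
condensate to zero. The spinors then have the mass
\begin{equation}
m=\sigma+F(\phi),\qquad \sigma=-\frac{2\xi}{\Mp^2}\langle\Pb\Psi\rangle .
\end{equation}

\subsection{The action in real time}

The local covariant part of the effective action has the form
\begin{equation}\label{Scov}
S_{cov}=\int d^4x\sqrt{-g}\Big[\frac{M^2(m)}{2}R+\alpha R^2
-\frac{Z(m)}{2}(\partial m)^2-\frac12(\partial\phi)^2-V(\phi)-U(m,\phi)\Big],
\end{equation}
where $\alpha$ is an arbitrary constant. Let $Z_0=N/4\pi^2$ and $u=m/\Lambda$.
Appendix B of \cite{T}, with its infrared cut-off set to zero, gives
\begin{equation}\label{coeffs}
U=\frac{\Mp^2}{4\xi}(m-F)^2-\frac{Z_0}{4}\Lambda^4f_4,\qquad
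M^2=\Mp^2+\frac{Z_0}{12}m^2f_1,\qquad Z=-\frac{Z_0}{2}f_0,
\end{equation}
with
\begin{gather}
f_1=\frac{1}{1+u^2}-\log(1+u^{-2}),\qquad
f_0=f_1+\frac{4/3+8u^2}{(1+u^2)^3},\nonumber\\
f_4=u^2+\log(1+u^2)-u^4\log(1+u^{-2}).
\end{gather}
These functions are used for numbers and examples. The main theorem does not
depend on them.

A derivative expansion cannot be taken for granted in this problem. The solution
in \cite{T} runs from its initial time to the peak of $\dot H$ in about
$0.8/\Lambda$. We therefore follow the spinor modes themselves. The field
$a^{3/2}\Psi$ obeys the flat-space Dirac equation with mass $\mu=am$. For each
flavor, helicity and comoving momentum $k$ there is a two-level system, with
Hamiltonian $-(\mu\tau_1+k\tau_3)$ in terms of Pauli matrices. Its one-particle
density matrix $(n_0+\mathbf{n}\cdot\boldsymbol{\tau})/2$ lies between $0$ and
$1$, so $|\mathbf n|\le1$. This is the familiar Bloch description, used in
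cosmology for example in \cite{FH}. The Dirac equation becomes
\begin{equation}\label{bloch}
n_1'=2kn_2,\qquad n_2'=2(\mu n_3-kn_1),\qquad n_3'=-2\mu n_2 ,
\end{equation}
and the mode carries the energy and pressure
\begin{equation}\label{rhop}
a^4\rho_k=-\mu n_1-kn_3,\qquad a^4p_k=-\tfrac13kn_3 .
\end{equation}
Equations \eqref{bloch} and \eqref{rhop} are exact in the curvature. We take the
state to be homogeneous, isotropic, parity invariant and flavor symmetric, and
otherwise arbitrary. It may be mixed or contain particles. Modes are summed with
the measure $d\nu=4Z_0k^2dk$.

Let $\omega=\sqrt{k^2+\mu^2}$. The instantaneous vacuum is
$\mathbf n=(\mu,0,k)/\omega$. For slowly varying $\mu$, \eqref{bloch} gives
$n_2\simeq k\mu'/2\omega^3$, which raises the energy by $\omega n_2^2/2$. Through
two derivatives, the mode is thus described by the Lagrangian
\begin{equation}\label{Lad}
L_k^{ad}=\omega+\frac12\zeta\mu'^2,\qquad \zeta=\frac{k^2}{4\omega^5}.
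\end{equation}
This part is already contained in $S_{cov}$. For all modes with $k<K$ we replace
it by the exact Dirac Lagrangian $L_k$ of the mode:
\begin{equation}\label{S}
S=S_{cov}+\int d^3x\,d\eta\Big[\frac{\beta}{3}\cH^4
+\int_0^Kd\nu\,\big(L_k-L^{ad}_k\big)\Big].
\end{equation}
The $\beta$ term gives the energy density $\beta H^4$ of the trace anomaly, with
$\beta=11N/960\pi^2$ \cite{BD}. The $\nabla^2R$ part of the anomaly is included
in $\alpha$.

Action \eqref{S} is our definition of the regulated model. For $K=\alpha=\beta=0$
it is the two-derivative action of \cite{T}. For $K\to\infty$ it is the
renormalized one-loop theory, of the kind studied in \cite{BP}. At finite $K$,
the omitted terms have four or more derivatives and are suppressed by $a^2/K^2$.
The mode integral and the $\alpha$, $\beta$ terms take the place of the
curvature-squared corrections of \cite{T}. For $K>0$ no infrared cut-off is
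needed (appendix \ref{appB}).

The explicit kinetic term of $m$ in \eqref{S} has the coefficient $Z-Z_K$, where
\begin{equation}\label{ZK}
Z_K=\int_0^Kd\nu\,\zeta
=Z_0\Big[\log\frac{K+\Omega}{|\mu|}-\frac K\Omega-\frac{K^3}{3\Omega^3}\Big],
\qquad \Omega=\sqrt{K^2+\mu^2}.
\end{equation}
The absence of a ghost requires $Z\ge Z_K$. This keeps $K/a$ below the Landau
pole, but allows it to be of order $\Lambda$. For example, \eqref{coeffs} and
\eqref{ZK} give
\begin{equation}\label{noghost}
\frac{Z}{Z_0}\ge-\log|u|-1.21>-\log|u|-1.28\ge\frac{Z_K}{Z_0}
\qquad\text{for } K\le\frac{a\Lambda}{2},\quad|u|\le\frac1{10}.
\end{equation}

\subsection{Field equations}

Varying \eqref{S} with respect to $\phi$, $m$ and the lapse, and writing
$B=M^2+4\alpha R$, we find
\begin{gather}
\ddot\phi+3H\dot\phi+\partial_\phi(V+U)=0,\\
Z(\ddot m+3H\dot m)+\frac{\partial_mZ}{2}\dot m^2+\partial_mU
-\frac R2\partial_mM^2
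=\frac1{a^3}\int_0^K\!d\nu\Big(n_1-\frac\mu\omega+\zeta\mu''
+\frac{\partial_\mu\zeta}{2}\mu'^2\Big),\label{gap}\\
3BH^2+3H\dot B=\frac{\dot\phi^2}{2}+\frac{Z\dot m^2}{2}+V+U+\alpha R^2+\beta H^4
+\frac1{a^4}\int_0^K\!d\nu\Big(\omega-\mu n_1-kn_3-\frac{\zeta\mu'^2}{2}\Big).
\label{fried}
\end{gather}
Variation with respect to $a$ gives the pressure equation. Because \eqref{S} is
invariant under time reparametrizations, the evolution preserves the constraint
\eqref{fried}.

The Friedmann equation of \cite{TS,T} differs from \eqref{fried} already for a
static condensate. Take $F=0$ and $\xi<\xi_c\equiv2\pi^2\Mp^2/N\Lambda^2$. The
vacuum energy is the effective potential, and $f_4\le2u^2$ gives
\begin{equation}\label{compare}
U\ge\frac{\Mp^2\sigma^2}{4\xi}\Big(1-\frac{\xi}{\xi_c}\Big)\ge0 .
\end{equation}
In its place, \cite{TS,T} have
\begin{equation}\label{theirs}
-\frac{\xi}{\Mp^2}\langle\Pb\Psi\rangle^2
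=\frac{\Mp^2\sigma^2}{4\xi}+\sigma\langle\Pb\Psi\rangle
=-\frac{\Mp^2\sigma^2}{4\xi}.
\end{equation}
This is what one gets by keeping the mass term $-\mu n_1$ in \eqref{rhop} and
dropping the gradient term $-kn_3$. That is correct for a spinor at rest, but
not for the Dirac sea. For a vacuum mode with $k\gg|\mu|$ the mass term is
$-\mu^2/k$, whereas the mass lowers the energy only by
$\omega-k\simeq\mu^2/2k$. The negative energy of the sea is thus counted twice.
Near $\xi_c$ the correct loop energy almost cancels the positive tree term,
while the doubled one produces \eqref{theirs}.

This observation does not settle the question of the bounce. The coupling
$M^2(m)R$ violates the NEC, and so can the non-adiabatic terms, which depend on
the whole history of the state. We now bound these effects.

\section{Null Energy of the Dirac Sea}\label{null}

The null energy of a mode, measured from its value in the instantaneous vacuum,
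is
\begin{equation}\label{Nk}
\cN_k=-\mu n_1-\frac43kn_3+\omega+\frac{k^2}{3\omega}.
\end{equation}
For $\mu\ne0$ it takes both signs. Its negative part turns out to be a second
derivative of a bounded function. Define
\begin{equation}\label{Sigma}
\Sigma_k=\frac{1-(1-n_1^2)^{3/2}}{36k},\qquad 0\le\Sigma_k\le\frac1{36k}.
\end{equation}

\begin{lemma}\label{lem}
Let $\mu(\eta)$ be any continuous function and let $\mathbf n$ be any solution
of \eqref{bloch} with $|\mathbf n|\le1$. Then at every instant
\begin{equation}\label{ineq1}
\cN_k+\Sigma_k''\ \ge\ k\sqrt{1-n_1^2}\;n_2^2 ,
\end{equation}
and, for every real $\cH$,
\begin{equation}\label{ineq2}
T_k\equiv\cN_k+\Sigma_k''-6\cH\Sigma_k'+6\cH^2\Sigma_k\ \ge\ 0 .
\end{equation}
\end{lemma}

The proof is in appendix \ref{appA}. Both inequalities are saturated when
$\mathbf n$ is the instantaneous vacuum (the second for $\cH=0$). Nothing is
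assumed about the size of $\mu$ or its rate of change.

Let $\Sigma_k^{ad}$ be \eqref{Sigma} evaluated at $n_1=\mu/\omega$. We define the
effective Planck mass $\cM$ by
\begin{equation}\label{Meff}
\cM^2=M^2(m)+4\alpha R-\frac1{a^2}\int_0^Kd\nu\,\big(\Sigma_k-\Sigma^{ad}_k\big).
\end{equation}
It depends on the quantum state. By \eqref{Sigma}, which expresses the Pauli
principle, in every state
\begin{equation}\label{pauli}
\big|\cM^2-M^2(m)-4\alpha R\big|\le\frac{Z_0K^2}{18a^2}.
\end{equation}

\begin{proposition}\label{prop}
Every smooth solution of \eqref{S} satisfies
\begin{equation}\label{nulleq}
-2\cM^2\dot H-\frac{d^2\cM^2}{dt^2}+H\frac{d\cM^2}{dt}+\frac43\beta H^2\dot H=\cT,
\end{equation}
where
\begin{equation}\label{Tbound}
\cT\ \ge\ \dot\phi^2+(Z-Z_K)\,\dot m^2-\frac{Z_0}{2}m^2H^2 .
\end{equation}
\end{proposition}

This is derived in appendix \ref{appB}. Apart from the $\beta$ term,
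\eqref{nulleq} is the null equation of a classical scalar-tensor theory. All
memory effects and particle production have been absorbed into $\cM$ and into a
non-negative part of $\cT$. Any additional matter that obeys the NEC only
increases $\cT$.

\section{Depth of a Condensate Mediated Bounce}\label{bounce}

Introduce
\begin{equation}\label{Pi}
\Pi=-2H\cM^2-\frac{d\cM^2}{dt}+\frac49\beta H^3,
\qquad\text{so that}\qquad
\frac{d}{dt}\big(a^2\cM^2\big)=a^2\Big(\frac49\beta H^3-\Pi\Big).
\end{equation}
In Einstein gravity $\Pi=-2\Mp^2H$, and $\Pi>0$ means contraction. Below, a
subscript $i$ denotes the value at the time $t_i$.

\begin{theorem}\label{thm}
Consider a smooth solution of \eqref{S}, with any potentials and in any of the
states described in section \ref{model}. Suppose that on some time interval
\begin{equation}\label{hyp}
Z\ge Z_K,\qquad 0<\cM_-\le\cM\le\cM_+,\qquad Z_0m^2\le2\cM_-^2,\qquad |H|\le H_*,
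\end{equation}
and that $\epsilon\equiv|\beta|H_*^2/\cM_-^2\le1/2$. Set
\begin{equation}\label{Q}
Q=\frac{\cM_+}{\cM_-}\Big(1-\frac{\epsilon^2}{10}\Big)^{-1/2}.
\end{equation}
Then the following statements hold on that interval.
\begin{enumerate}
\item[(i)] $\Pi/a^3$ is non-decreasing.
\item[(ii)] If $\Pi_1\ge0$, then for every $t_2>t_1$
\begin{equation}\label{main}
\Big(1-\frac{\epsilon^2}{10}\Big)a_2^2\cM_2^2
+\frac{\Pi_1}{3a_1^3}\int_{t_1}^{t_2}a^5dt\ \le\ a_1^2\cM_1^2 .
\end{equation}
In particular, $a_2\le Qa_1$.
\item[(iii)] For any $t_1<t_2<t_3$, $\ \min\{a_1,a_3\}\le Qa_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Differentiating \eqref{Pi} and using \eqref{nulleq} gives
$\dot\Pi=\cT-3H\,d\cM^2/dt$. We eliminate $d\cM^2/dt$ with \eqref{Pi} and apply
\eqref{Tbound} and \eqref{hyp}:
\begin{equation}\label{mono}
\dot\Pi-3H\Pi=\cT+6\cM^2H^2-\frac43\beta H^4
\ \ge\ \Big(6-1-\frac23\Big)\cM_-^2H^2\ \ge\ 4\cM_-^2H^2 .
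\end{equation}
This proves (i).

Now let $\Pi_1\ge0$. By (i), $\Pi\ge\Pi_1(a/a_1)^3\ge0$ at later times. For
$\beta=0$, (ii) follows by integrating \eqref{Pi}. To control the anomaly in
general, define
\[
\Pi_*=\frac49|\beta|H_*^3,\qquad t_*=\frac{|\beta|H_*}{9\cM_-^2},\qquad
\cA=a^2\big[\cM^2-t_*\min\{\Pi,2\Pi_*\}\big].
\]
We have $t_*H_*=\epsilon/9\le1/18$ and $2t_*\Pi_*=8\epsilon^2\cM_-^2/81$, so
\begin{equation}\label{sandwich}
\Big(1-\frac{\epsilon^2}{10}\Big)a^2\cM^2\le\cA\le a^2\cM^2 .
\end{equation}
On the branch $\Pi\le2\Pi_*$, equations \eqref{Pi} and \eqref{mono} give
\[
\frac{\dot\cA}{a^2}=\frac49\beta H^3-\Pi-t_*(\dot\Pi+2H\Pi)
\le\Big(\frac49|\beta|H_*-4t_*\cM_-^2\Big)H^2-(1+5t_*H)\Pi
\le-\frac{13}{18}\Pi ,
\]
because the coefficient of $H^2$ vanishes. On the branch $\Pi\ge2\Pi_*$,
\[
\frac{\dot\cA}{a^2}=\frac49\beta H^3-\Pi-4t_*\Pi_*H
\le\Big(\frac12-1+\frac19\Big)\Pi=-\frac7{18}\Pi .
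\]
The function $\cA$ is the maximum of two $C^1$ functions, so it is locally
Lipschitz. Almost everywhere it obeys
$\dot\cA\le-a^2\Pi/3\le-\Pi_1a^5/3a_1^3$. Integrating and using
\eqref{sandwich} yields \eqref{main}.

Finally, \eqref{Pi} and \eqref{mono} are invariant under $t\to-t$, $H\to-H$,
$\Pi\to-\Pi$. If $\Pi_2\ge0$, then (ii) gives $a_3\le Qa_2$. If $\Pi_2\le0$, the
time reverse of (ii) gives $a_1\le Qa_2$. This proves (iii).
\end{proof}

The theorem also excludes an indefinitely long pause. If $\Pi_1>0$, then by
\eqref{main} the total time spent after $t_1$ with $a\ge\bar a$ is at most
\begin{equation}\label{time}
\frac{3\cM_1^2}{\Pi_1}\Big(\frac{a_1}{\bar a}\Big)^5 .
\end{equation}
When $\Pi_1\simeq2\Mp^2|H_1|$, the prefactor is $3/2|H_1|$. So in a finite time
the scale factor drops below any given value, unless the solution first ceases
to be smooth or leaves the domain \eqref{hyp}.

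\subsection{Application to slow contraction}

Take the coefficients \eqref{coeffs} and any $K\le a\Lambda/2$. With $v=u^{-2}$,
the bounds $v/(1+v)\le\log(1+v)\le v/\sqrt{1+v}$ give
\[
0\le-u^2f_1\le(1+v)^{-1/2}-(1+v)^{-1}\le\tfrac14 .
\]
Hence $0\le\Mp^2-M^2\le Z_0\Lambda^2/48$. We combine this with \eqref{pauli} and
$Z_0\Lambda^2=\Mp^2/2\xi_c$. For every value of the condensate and every state,
\begin{equation}\label{range}
-\frac{5}{288\,\xi_c}\ \le\ \frac{\cM^2-\Mp^2-4\alpha R}{\Mp^2}\ \le\
\frac1{144\,\xi_c}.
\end{equation}
For $\alpha=0$, $|H|\le\Lambda$ and large $\xi_c$, this gives
\begin{equation}
Q\le1+\frac{7}{576\,\xi_c}+\mathcal O(\xi_c^{-2})
=1+\frac{7N\Lambda^2}{1152\pi^2\Mp^2}+\mathcal O(\xi_c^{-2}).
\end{equation}
The bound is independent of $\xi$, so tuning $\xi$ close to $\xi_c$ does not
help.

Refs.~\cite{TS,T} use $N=1$ and $\Lambda^2=\Mp^2/10$, that is $\xi_c=20\pi^2$.
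The two ends of \eqref{range} are then $-8.8\times10^{-5}$ and
$3.6\times10^{-5}$, rounded outward. Let $|m|,|H|\le\Lambda$, so that
$\epsilon<1.2\times10^{-4}$, and let $|\alpha R|\le5\times10^{-6}\Mp^2$. The
last condition allows $|\alpha|\le10^{-3}$ at the largest curvature reported in
\cite{T}, $R\simeq0.004\Mp^2$. Whenever there is no ghost, for instance in the
range \eqref{noghost}, we obtain
\begin{equation}\label{number}
Q<1+10^{-4}.
\end{equation}

Part (ii) applies to the initial state of \cite{TS,T}. Indeed, $\Pi>0$ whenever
$H<0$ and $d\log\cM/dt<(1-2\epsilon/9)|H|$. This holds during slow contraction
before the condensate forms, when $\cM$ is essentially constant. By the time
reverse of (ii), it also holds once the Universe has contracted by more than the
factor $Q$. From then on the scale factor never exceeds any of its earlier
values by more than one part in $10^4$. If $H$ crosses zero, the expansion that
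follows is confined to this margin.

\subsection{Shallow bounces and optimality}

The theorem cannot be strengthened to $H<0$. Take $K=\alpha=\beta=0$ and the
coefficients \eqref{coeffs}. Suppose that at some value of $\phi$
\[
0<F\le\frac{\Lambda}{10},\qquad 0<-V<\frac{\Mp^2F^2}{4\xi}.
\]
Then $V+U$ is positive as $m\to0$ and negative at $m=F$, so it vanishes at some
$m$ in between. At that point the data $H=\dot\phi=\dot m=0$ satisfy
\eqref{fried}, and $\cT=0$. Equations \eqref{gap} and \eqref{nulleq} reduce to
\[
Z\ddot m=-\partial_mU+3\dot H\,\partial_mM^2,\qquad
-2M^2\dot H=\ddot m\,\partial_mM^2 ,
\]
and therefore
\begin{equation}
\dot H=\frac{\partial_mM^2\;\partial_mU}{2ZM^2+3(\partial_mM^2)^2}>0 .
\end{equation}
The sign follows from
\[
\frac{d(u^2f_1)}{du^2}<2-\log(1+u^{-2})<0,\qquad
\frac{df_4}{du^2}=2-2u^2\log(1+u^{-2})>0,
\]
which make both factors in the numerator negative. The crossing of $H=0$ is
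transversal, so an open set of initial data bounces. In this limited sense the
NEC violation anticipated in \cite{TS,T} is real.

The factor $\cM_+/\cM_-$ cannot be lowered if $M^2$, $Z$ and $U$ are left
arbitrary. Again take $K=\alpha=\beta=0$, with $\phi$ decoupled and $V=0$. Choose
smooth positive $Z$ and $M$ on a small interval of $m$, such that $M$ has its
maximum $\cM_+$ inside the interval and its minimum $\cM_-$ at both ends. The
Einstein-frame scale factor is $aM/\Mp$. Let $\chi(m)$ be the canonical field in
that frame, and choose $U$ so that its potential is a negative multiple of
$e^{-\kappa\chi/\Mp}$, with $\kappa^2>6$. The usual scaling solution sweeps the
interval with
\[
aM\propto e^{\chi/\kappa\Mp}.
\]
As $\kappa\to\infty$, $aM$ becomes constant over the interval. The scale factor
falls and then rises by factors that approach $\cM_+/\cM_-=Q$, saturating (iii).

\section{Discussion and Unanswered Questions}

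We have determined how much a chiral condensate can do against the contraction
of a flat universe. Up to the small anomaly terms, the NEC violation of the
Dirac sea amounts to a change of the effective Planck mass. The product $a\cM$
keeps decreasing, and the scale factor gains only what $\cM$ loses. The Pauli
principle limits that loss to a fraction of order $N\Lambda^2/\Mp^2$. The
mechanism of \cite{TS,T} therefore does not connect slow contraction to an
expanding era.

The theorem is exact for the regulated mean-field model \eqref{S}, uniformly in
$K$. It does not describe the final crunch, where \eqref{hyp} fails, or physics
above the cut-off. It does say what such physics would have to supply. If
omitted terms add $r(t)$ to $\cT$, then by \eqref{mono} $\Pi$ can return to zero
only if
\[
\int_{t_1}^{t_2}\frac{r}{a^3}\,dt\le-\frac{\Pi_1}{a_1^3}.
\]
The same condition is necessary for a bounce in Einstein gravity with no
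condensate at all.

A lasting bounce must give up one of the assumptions. The effective Planck mass
could change by a large factor or pass through zero, as in the scalar-tensor
bounces of \cite{BGPS}. By \eqref{range}, this requires $N\Lambda^2\gg\Mp^2$ or
$|\alpha R|\sim\Mp^2$. One could also introduce spatial curvature, or keep the
vector and axial channels at finite density, as in \cite{Trautman,MZK}. We have
not treated these cases, nor corrections to the mean field. It would be
interesting to know whether Lemma \ref{lem} has a version for inhomogeneous
states, or for a time-dependent pseudo-scalar condensate.

\appendix

\section{Proof of the Mode Inequality}\label{appA}

Write $s=n_1$ and $c=\sqrt{1-s^2}$, so that $n_2^2+n_3^2\le c^2$. Equations
\eqref{bloch} and \eqref{Sigma} give
\begin{equation}\label{ders}
\Sigma_k'=\frac16\,s\,c\,n_2,\qquad
\Sigma_k''=\frac{k(2c^2-1)}{3c}\,n_2^2+\frac{sc}{3}(\mu n_3-ks).
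\end{equation}
Since $n_2^2/c\le c$, both expressions tend to zero as $c\to0$. Thus $\Sigma_k$
is twice continuously differentiable. At $c=0$ we have $n_2=n_3=0$, and
\eqref{ineq1} follows from $\omega\ge|\mu|$. From now on let $c>0$.

By \eqref{Nk} and \eqref{ders}, the quantity to be bounded is
\[
\Delta\equiv\cN_k+\Sigma_k''-kcn_2^2
=\omega+\frac{k^2}{3\omega}-\mu s-\frac43kn_3+\frac{sc}{3}(\mu n_3-ks)
-\frac{k(1+c^2)}{3c}\,n_2^2 .
\]
The coefficient of $n_2^2$ is negative, so we may replace $n_2^2$ by
$c^2-n_3^2$. Put
\[
s_0=\frac\mu\omega,\qquad c_0=\frac k\omega,\qquad x=s^2\in[0,1],\qquad
n_3=c(1-\delta),\quad\delta\in[0,2].
\]
Using $s_0^2+c_0^2=1$ and collecting terms, we get
\begin{equation}\label{step1}
\frac{3\Delta}{\omega}\ge4-s_0^2-s_0X-c_0Y,
\end{equation}
where
\[
X=s\,(2+x+c^2\delta),\qquad Y=c\,(4+x-e),\qquad e=2x\delta+(2-x)\delta^2\ge0 .
\]
Let $Y_+=\max\{Y,0\}$. Since $c_0>0$,
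\[
s_0X\le\frac12\Big[(2+x)s_0^2+\frac{X^2}{2+x}\Big],\qquad
c_0Y\le\frac12\Big[(4+x)c_0^2+\frac{Y_+^2}{4+x}\Big].
\]
These weights remove all dependence on $\mu/k$ from \eqref{step1}:
\begin{equation}\label{step2}
\frac{6\Delta}{\omega}\ge4-x-\frac{X^2}{2+x}-\frac{Y_+^2}{4+x}.
\end{equation}
Because $xc^2/(2+x)\le1/8$ and $0\le Y_+\le c\,(4+x)$,
\[
\frac{X^2}{2+x}\le x(2+x)+c^2\Big(2x\delta+\frac{\delta^2}{8}\Big),\qquad
\frac{Y_+^2}{4+x}\le cY_+=c^2\big(4+x-\min\{e,4+x\}\big).
\]
Since $x(2+x)+c^2(4+x)=4-x$, inequality \eqref{step2} becomes
\begin{equation}
\frac{6\Delta}{\omega}\ge
c^2\Big(\min\{e,4+x\}-2x\delta-\frac{\delta^2}{8}\Big).
\end{equation}
The right side is non-negative. Indeed, $2x\delta+\delta^2/8\le e$ because
$2-x\ge1$, and $2x\delta+\delta^2/8\le4x+1/2\le4+x$ because $\delta\le2$ and
$x\le1$. This proves \eqref{ineq1}.

Combining \eqref{ineq1} with \eqref{Sigma} and \eqref{ders},
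\[
T_k\ge kc\,n_2^2-sc\,n_2\cH+\frac{1-c^3}{6k}\,\cH^2 .
\]
This quadratic form in $(n_2,\cH)$ has non-negative diagonal coefficients and
discriminant
\[
s^2c^2-\tfrac23c(1-c^3)=-\tfrac13c(1-c)^2(2+c)\le0 .
\]
This proves \eqref{ineq2}.

\section{The Null Einstein Equation}\label{appB}

Define $\cD W=\ddot W-H\dot W+2\dot HW$. Passing to conformal time gives the
identity
\begin{equation}\label{Did}
\Sigma''-6\cH\Sigma'+6\cH^2\Sigma=a^4\,\cD\big(\Sigma/a^2\big)
\end{equation}
for any function $\Sigma$. The action $S_{cov}$ is a scalar-tensor theory, with
$\alpha R^2$ adding $4\alpha R$ to the squared Planck mass. Its null equation is
\begin{equation}\label{nullcov}
-\cD\big(M^2+4\alpha R\big)=\dot\phi^2+Z\dot m^2+(\rho+p),
\end{equation}
where $\rho+p$ comes from the remaining terms of \eqref{S}. For each of them,
$a^4\rho$ is the conformal-time energy $E$, and
$a^4(\rho-3p)=-\delta S/\delta\log a$ at fixed $m$. Therefore
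\begin{equation}\label{rule}
a^4(\rho+p)=\frac43E+\frac13\frac{\delta S}{\delta\log a}.
\end{equation}
For a term that depends on $a$ only through $\mu$, the last derivative equals
$\mu\,\delta S/\delta\mu$.

The anomaly term has $E=\beta\cH^4$ and contributes
$\rho+p=-\frac43\beta H^2\dot H$. The combination $L_k-\omega$ contributes
$a^4(\rho+p)=\cN_k$. By \eqref{ineq2} and \eqref{Did},
\begin{equation}\label{exactpart}
\cN_k=T_k-a^4\,\cD\big(\Sigma_k/a^2\big).
\end{equation}

It remains to treat $\zeta\mu'^2/2$, which enters \eqref{S} with a minus sign.
With $s_0=\mu/\omega$, we have
\[
\mu\,\partial_\mu\zeta=-5s_0^2\zeta,\qquad
\partial_\mu\Sigma_k^{ad}=\tfrac13\zeta\mu .
\]
Rule \eqref{rule} applied to $\zeta\mu'^2/2$ gives
\begin{align}
\frac23\zeta\mu'^2+\frac\mu3\Big[\frac12\partial_\mu\zeta\,\mu'^2-(\zeta\mu')'\Big]
&=\zeta\Big(1-\frac56s_0^2\Big)\mu'^2-\big(\Sigma_k^{ad}\big)''\nonumber\\
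&=T_k^{ad}-a^4\,\cD\big(\Sigma_k^{ad}/a^2\big),\label{adpart}
\end{align}
where, using \eqref{Did} and $\mu'-\cH\mu=a^2\dot m$,
\begin{equation}
T_k^{ad}=\zeta a^4\dot m^2-\frac56s_0^2\zeta\mu'^2
+\cH^2\big(6\Sigma_k^{ad}-\zeta\mu^2\big).
\end{equation}
The substitution $c_0=k/\omega$ shows that
\[
\int_0^Kd\nu\,s_0^2\zeta=\frac{Z_0}{5}\Big(\frac K\Omega\Big)^5 .
\]
The integral $G(\mu)=\int_0^Kd\nu\,(6\Sigma_k^{ad}-\zeta\mu^2)$ is even and
vanishes as $\mu\to0$. Its derivative is
\[
\partial_\mu G=5\mu\int_0^Kd\nu\,s_0^2\zeta=Z_0\,\mu\Big(\frac K\Omega\Big)^5 ,
\]
so $0\le G\le Z_0\mu^2/2$.

Inserting \eqref{exactpart} and \eqref{adpart} into \eqref{nullcov}, the $\cD$
terms combine into $-\cD\cM^2$. We obtain \eqref{nulleq} with
\begin{equation}
\cT=\dot\phi^2+(Z-Z_K)\dot m^2+\frac1{a^4}\Big[\int_0^Kd\nu\,T_k
+\frac{Z_0}{6}\Big(\frac K\Omega\Big)^5\mu'^2-\cH^2G\Big].
\end{equation}
Lemma \ref{lem} and the bound on $G$ now give \eqref{Tbound}. Differentiation
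under the mode integral is allowed, since by \eqref{ders}
$|\Sigma_k'|\le1/6$ and $|\Sigma_k''|\le k+|\mu|$.

This calculation was done for $m\ne0$. For $K>0$, the $\log|m|$ terms of
\eqref{coeffs} cancel in each of the combinations
\[
a^4U+\int_0^Kd\nu\,\omega,\qquad Z-Z_K,\qquad
M^2+\frac1{a^2}\int_0^Kd\nu\,\Sigma_k^{ad}.
\]
Up to a total derivative, the local part of \eqref{S} is then smooth at $m=0$,
and Proposition \ref{prop} extends to $m=0$ by continuity. The same is true in
any other scheme, since these logarithms are universal. For $K=0$ we restrict to
values of $m$ at which the coefficients are smooth.

\begin{thebibliography}{99}

\bibitem{Cook} W.~G.~Cook, I.~A.~Glushchenko, A.~Ijjas, F.~Pretorius and
P.~J.~Steinhardt, ``Supersmoothing through slow contraction,''
Phys.\ Lett.\ B {\bf 808} (2020) 135690, arXiv:2006.01172.

\bibitem{Trautman} A.~Trautman, ``Spin and torsion may avert gravitational
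singularities,'' Nature Phys.\ Sci.\ {\bf 242} (1973) 7.

\bibitem{AB} S.~Alexander and T.~Biswas, ``The cosmological BCS mechanism and
the big bang singularity,'' Phys.\ Rev.\ D {\bf 80} (2009) 023501,
arXiv:0807.4468.

\bibitem{MZK} J.~Magueijo, T.~G.~Zlosnik and T.~W.~B.~Kibble, ``Cosmology with a
spin,'' Phys.\ Rev.\ D {\bf 87} (2013) 063504, arXiv:1212.0585.

\bibitem{TS} G.~Tukhashvili and P.~J.~Steinhardt, ``Cosmological bounces induced
by a fermion condensate,'' Phys.\ Rev.\ Lett.\ {\bf 131} (2023) 091001,
arXiv:2307.16098.

\bibitem{NJL} Y.~Nambu and G.~Jona-Lasinio, ``Dynamical model of elementary
particles based on an analogy with superconductivity.~I,''
Phys.\ Rev.\ {\bf 122} (1961) 345.

\bibitem{T} G.~Tukhashvili, ``Torsion, gravity induced chiral symmetry breaking
and cosmological bounce,'' arXiv:2309.08654.

\bibitem{IMO} T.~Inagaki, T.~Muta and S.~D.~Odintsov, ``Nambu--Jona-Lasinio
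model in curved space-time,'' Mod.\ Phys.\ Lett.\ A {\bf 8} (1993) 2117,
hep-th/9306023.

\bibitem{ABY} S.~Alexander, H.~Bernardo and J.~Yan, ``Four-fermion condensates
in curved spacetimes: a functional approach,'' arXiv:2608.07907.

\bibitem{FR} L.~H.~Ford and T.~A.~Roman, ``Classical scalar fields and the
generalized second law,'' gr-qc/0009076.

\bibitem{CEP} S.~Chatterjee, D.~A.~Easson and M.~Parikh, ``Energy conditions in
the Jordan frame,'' arXiv:1212.6430.

\bibitem{FFKP} J.~R.~Fliss, B.~Freivogel, E.-A.~Kontou and D.~Pardo Santos,
``Non-minimal coupling, negative null energy, and effective field theory,''
arXiv:2309.10848.

\bibitem{FV} C.~J.~Fewster and R.~Verch, ``A quantum weak energy inequality for
Dirac fields in curved spacetime,'' math-ph/0105027.

\bibitem{Wall} A.~C.~Wall, ``The generalized second law implies a quantum
singularity theorem,'' arXiv:1010.5513.

\bibitem{FKK} B.~Freivogel, E.-A.~Kontou and D.~Krommydas, ``The return of the
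singularities: applications of the smeared null energy condition,''
arXiv:2012.11569.

\bibitem{FK} C.~J.~Fewster and E.-A.~Kontou, ``A semiclassical singularity
theorem,'' arXiv:2108.12668.

\bibitem{FH} F.~Finster and C.~Hainzl, ``A spatially homogeneous and isotropic
Einstein--Dirac cosmology,'' arXiv:1101.1872.

\bibitem{BD} N.~D.~Birrell and P.~C.~W.~Davies, {\it Quantum Fields in Curved
Space}, Cambridge University Press (1982), chapter 6.

\bibitem{BP} J.~Baacke and C.~P\"atzold, ``Renormalization of the nonequilibrium
dynamics of fermions in a flat FRW universe,'' hep-ph/9912505.

\bibitem{BGPS} B.~Boisseau, H.~Giacomini, D.~Polarski and A.~A.~Starobinsky,
``Bouncing universes in scalar-tensor gravity models admitting negative
potentials,'' JCAP {\bf 07} (2015) 002, arXiv:1504.07927.

\end{thebibliography}

\end{document}
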